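\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\PrePer}{\operatorname{PrePer}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Preperiodic graphs over quadratic fields: the classification for cycles of length at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Doyle, Faber and Krumm found 46 graphs of preperiodic points for quadratic polynomials over quadratic fields, and deduced that a uniform bound for the number of such points must be at least 15. We prove the matching upper bound, and the completeness of their list, for all polynomials without a cycle of length greater than 4 over the field in question. This is the analogue for quadratic fields of Poonen's classification over $\Q$, and it settles the ten cases left open by Doyle. With no hypothesis on cycles, we also find the longest possible tail attached to a cycle of each length at most 4, and all polynomials attaining it.
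\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Every quadratic polynomial over a number field $K$ is linearly conjugate to exactly one map $f_c(z)=z^2+c$. Let $\PrePer(f_c,K)$ be the set of points of $\mathbb P^1(K)$ with finite orbit, and let $G(f_c,K)$ be the directed graph given by the action of $f_c$ on this set, with $\infty$ omitted. A point has \emph{type} $m_n$ if it enters an $m$-cycle after exactly $n$ steps. We call $(K,c)$ a \emph{quadratic pair} if $[K:\Q]=2$ and $c\in K$.

Morton and Silverman \cite{MS} conjectured that $\#\PrePer(f_c,K)$ is bounded in terms of $[K:\Q]$. Over $\Q$, Poonen \cite{Po} proved the bound 9, with twelve possible graphs, for maps without rational cycles of length greater than 3. Over quadratic fields, Doyle, Faber and Krumm \cite{DFK} exhibited 46 graphs, whose labels we adopt, and showed that no bound below 15 can hold. They speculated that the bound and the list are exact in the absence of cycles of length 5 or greater than 6. Only one of their graphs, 12(6), has a cycle of length greater than 4, and it is known only for $(\Q(\sqrt{33}),-71/48)$. The closest earlier result towards the speculation is the following.

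\begin{thm}[Doyle {\cite[Thm. 1.5]{D1}}]\label{doyle}
Let $(K,c)$ be a quadratic pair with no $K$-rational point of period greater than 4, and suppose that $G(f_c,K)$ is not one of the 46 graphs. Then it properly contains one of
\begin{center}\rm 10(1,1)b,\ 10(2),\ 10(3)a,\ 10(3)b,\ 12(2,1,1)b,\ 12(4),\ 12(4,2),\end{center}
or it contains one of the following configurations:
\begin{itemize}
\item[$G_0$:] a fixed point and a point of period 4;
\item[$G_2$:] points $a$ and $b$ of types $2_3$ and $2_2$ with $f_c^3(a)\ne f_c^2(b)$;
\item[$G_4$:] a fixed point and a point of type $2_3$, in which case $c\in\Q$.
\end{itemize}
\end{thm}

This gives no explicit bound for $\#\PrePer(f_c,K)$. A study of the ten cases by Doyle, Krumm and Wetherell was announced in \cite{D1,D2}, but to our knowledge it has not appeared. Doyle \cite{D2} obtained the classification for the two fields $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, with periods up to 5. Doyle and Krumm \cite{DK} found the graphs that occur for infinitely many $c$.

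\subsection{Outline of the paper}
The main difficulty is to find all quadratic points on three curves of genera 5, 5 and 9. In \S\ref{curves} we give smooth models for them over $\Z_2$ and bound their Mordell--Weil ranks by a descent on Prym varieties. In \S\ref{class} we apply Chabauty's method at 2 to their symmetric squares, and then treat the other seven cases. Appendix \ref{data} describes three pairs that do not appear in \cite{DFK}.

\subsection{Main results}

\begin{thm}\label{main}
Let $K$ be a quadratic field, and let $f\in K[z]$ be a quadratic polynomial with no $K$-rational point of period greater than 4. Then
\[\#\PrePer(f,K)\le 15,\]
and this bound is attained. Exactly 45 graphs arise from such $K$ and $f$, namely those of \cite{DFK} other than {\rm 12(6)}.
\end{thm}

The next two statements need no hypothesis on periods.

\begin{cor}\label{cor}
If $(K,c)$ is a quadratic pair and $c$ is integral at some prime above 2, then $G(f_c,K)$ is one of these 45 graphs.
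\end{cor}

\begin{thm}\label{tails}
No quadratic pair has a $K$-rational point of type $1_5$, $2_5$, $3_4$ or $4_3$. The pairs with a $K$-rational point of type $1_4$, $2_4$, $3_3$ or $4_2$ are exactly the following, where $K=\Q(c)$ unless stated otherwise.
\[\renewcommand{\arraystretch}{1.6}
\begin{array}{c|l}
\text{type}&c\\\hline
1_4&\frac{-17\pm4\sqrt{17}}{16},\quad \frac{-47\pm8\sqrt{33}}{48}\\
2_4&\frac{-9\pm4\sqrt{-7}}{16},\quad\frac{-197\pm8\sqrt{73}}{144},\quad\frac{-37\pm20\sqrt{-2}}{72}\\
3_3&-\frac{29}{16}\text{ over }\Q(\sqrt{17})\text{ or }\Q(\sqrt{41}),\quad-\frac{301}{144}\text{ over }\Q(\sqrt{73}),\quad\frac{-17\pm2\sqrt2}{8}\\
4_2&-\frac{95}{48}\text{ over }\Q(\sqrt{105})
\end{array}\]
\end{thm}

Along the way we determine the rational points on the four hyperelliptic curves left open in \cite[\S1.3]{DFK}; see Theorem \ref{hyper}.

\subsection{Future work}
Theorem \ref{main} falls short of the speculation in \cite{DFK} in one respect: it does not treat maps with a 6-cycle. What remains of the unconditional classification is a statement about cycles alone, namely that $(\Q(\sqrt{33}),-71/48)$ is the only quadratic pair with a cycle of length greater than 4. We do not prove this.

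\section{Quadratic points on algebraic curves}\label{curves}

\subsection{Integration in discs}
We use the method of Chabauty and Coleman \cite{Col}, and its version for symmetric powers due to Klassen and Siksek (see \cite{Sik}). Let $X/\Q$ be a curve with Jacobian $J$. A regular differential over $\Q_p$ is \emph{annihilating} if its abelian integral vanishes on $J(\Q)$. On a disc where the differential is $\sum a_kt^k\,dt$, the integral is computed by $\lambda(t)=\sum a_{k-1}t^k/k$. If $\prod_i(1-t_iy)=1-p\,m(y)$, then taking logarithms gives
\begin{equation}\label{tiny}
\frac1p\sum_i\lambda(t_i)=\sum_{k\ge1}a_{k-1}\,[y^k]\sum_{j\ge1}\frac{p^{j-1}m(y)^j}{j},
\end{equation}
where $[y^k]$ denotes the coefficient of $y^k$.

For a rational divisor $D$ of degree zero in every residue disc, let $I(D)$ be the functional $\frac1p\int_D$ on differentials. If $D$ is effective and each disc it meets has a chosen rational center $t=0$, we first subtract the centers. Suppose that $J(\Q)$ has rank at most $r$, and that $I(D_1),\dots,I(D_r)$ are independent modulo $p$. Then their common kernel consists of annihilating differentials, and their values modulo $p^N$ determine this kernel modulo $p^N$. The same holds for the anti-invariant differentials of a double cover, with the rank of its Prym variety in place of $r$. If $p$ is odd and an annihilating differential has $a_k\in\Z_p$ with $a_0$ a unit, then the center is the only rational point of the disc.

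At $p=2$ we need more. Write $\ord=\ord_2$.

\begin{lem}\label{pairs}
Let $\lambda=\sum a_{k-1}t^k/k$ and $\mu=\sum b_{k-1}t^k/k$ have vector coefficients $a_k,b_k\in\Z_2^r$.
\begin{enumerate}
\item $\frac12(\lambda(2u)+\mu(2u'))$ is a restricted power series congruent to $ua_0+u^2a_1+u'b_0+u'^2b_1$ modulo 2. If $a_0,b_0$ are independent modulo 2, it has at most one zero in each class of $\Z_2^2$ modulo 2.
\item Let $t+t'=2s_1$ and $tt'=2s_2$ with $s_i\in\Z_2$. Then $\frac12(\lambda(t)+\lambda(t'))$ is a restricted power series congruent to $s_1a_0+(s_1^2+s_2)a_1+s_2^2a_3$ modulo 2. If $a_0,a_1$ are independent modulo 2, it has at most one zero in each class modulo 2.
\item If $t\ne t'$ in (2), then $(\lambda(t)-\lambda(t'))/(t-t')\equiv a_0+s_1a_1\pmod2$.
\item Suppose that $a_0\not\equiv0\equiv a_1\pmod 2$, and that $(s_1,s_2)\neq(0,0)$ is a zero in (2) with both $s_i$ even. Then $\ord(t+t')>j:=\ord(tt')\ge2$. For such $t,t'$, every series of the same form satisfies
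\[\mu(t)+\mu(t')\equiv b_0(t+t')-b_1tt'+b_3(tt')^2/2\pmod{2^{2j+1}}.\]
\end{enumerate}
\end{lem}

\begin{proof}
The inner sum in \eqref{tiny} is $m+m^2+\frac43m^3+2m^4+\cdots$. Taking $m=uy$ or $m=s_1y-s_2y^2$ gives the congruences in (1), (2) and (4). The Jacobian matrices modulo 2 are $(a_0,b_0)$ and $(a_0,a_1)$, so Hensel's lemma gives uniqueness. For the inequality in (4), note that in some coordinate the linear part is a unit multiple of $s_1$ plus an even multiple of $s_2$. For (3), the quotient $(t^k-t'^k)/k(t-t')$ is even when $k\ge3$.
\end{proof}

\subsection{Three dynamical curves}
The coordinates below turn the equations into Artin--Schreier equations modulo 2, as in Morton's work on periodic points \cite{Mo}. For $n=1,2$ put $\delta=n-1$, and let $X_n\subset\mathbb P^4$ be the closure of
\begin{equation}\label{X12}
w_k^2-Tw_k=w_{k-1}+\delta(1-T)\quad(k=2,3,4),\qquad w_1=T.
\end{equation}
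Set $z_k=w_k-T/2$ and $c=-(T^2+2T)/4+\delta(T-1)$. Then $f_c(z_k)=z_{k-1}$, and $-z_1$ is the general point of period $n$. Thus a point of type $n_4$ gives a point of $X_n$.

Let $X_3$ be the curve
\begin{equation}\label{X3}
Y^2+(x^3-x-1)Y=x^2(x+1),\qquad U^2+(x^3+2x^2+x+1)U=x(x+1)Y,
\end{equation}
completed by giving $Y$ and $U$ weight 3. Put $Z_2=2Y+x^3-x-1$, $Z_3=2U+x^3+2x^2+x+1$, and
\[z_k=\frac{Z_k}{2x(x+1)},\qquad c=-\frac{x^6+2x^5+4x^4+8x^3+9x^2+4x+1}{4x^2(x+1)^2}.\]
By the parameterization of 3-cycles \cite[\S3.2]{DFK}, a point $z_3$ of type $3_3$ gives a point of $X_3$.

Let $\iota$ be the involution of $X_n$ that negates the last $z_k$, and let $\pi:X_n\to C_n$ be the quotient. By \cite{Po}, both $C_1$ and $C_2$ are the elliptic curve 11a3, of rank 0 and discriminant $-11$. The curve $C_3$ is
\[Z_2^2=g(x):=x^6-2x^4+2x^3+5x^2+2x+1.\]
It has discriminant $-743$, its Jacobian has rank 1, and its rational points have $x\in\{0,\pm1,\infty\}$. In each case the Tate--Shafarevich group has no 2-torsion, since the 2-Selmer rank equals the rank; see \cite[\S4]{Po} and \cite{LMFDB}. The poles of $c$ will be called \emph{cusps}.

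\begin{lem}\label{model}
The curves $X_1,X_2,X_3$ are smooth over $\Z_2$, of genera $5,5,9$. Every $\F_4$-point of $X_n$ or of $C_3$ is the reduction of a rational cusp, except for one $\F_2$-point with $T=0$ when $n\le2$.
\end{lem}

\begin{proof}
Modulo 2 the equations define \'etale covers of the line away from $T=0$, respectively $x^3+x+1=0$. At the remaining points the Jacobian criterion applies. There are 8 rational cusps above $T=\infty$, and 12 above $x=0,-1,\infty$, with distinct reductions. If $T$ or $x$ lies in $\F_4\setminus\F_2$, the first equation has no solution in $\F_4$. If $T=1$, the second has none. Finally, $\pi$ has $8,8,12$ branch points, described next.
\end{proof}

\subsection{Rank bounds}
The map $\pi$ is branched where the last $z_k$ vanishes. This happens at the rational point $T=0$ when $n=1$, and at a closed point $\beta$ with residue field $L=\Q(c)$, where $R_n(c)=0$:
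\begin{align*}
R_1&=c^7+4c^6+6c^5+6c^4+6c^3+4c^2+2c+2,\\
R_2&=c^8+4c^7+6c^6+6c^5+4c^4+1,\\
R_3&=c^3(c+1)^3(c+2)(c^2+1)(c^3+c^2-c+1)+1.
\end{align*}
These polynomials have $1,2,2$ real roots. Their discriminants are
\[-2^6\cdot32743,\qquad-2^8\cdot174263,\qquad-2^{12}\cdot710412611,\]
with squarefree odd parts. They are Eisenstein at 2 with respect to $c$, $c+1$ and $\gamma:=c^3+2c^2+c+1$, whose norms are $\pm2,\pm2,\pm8$. Hence $\O_L=\Z[c]$, and the unique prime above 2 is principal.

\begin{lem}\label{units}
The class number of $L$ is odd. The units that are squares modulo 2 span a subspace of $\O_L^*/\pm\O_L^{*2}$ of dimension at most 1.
\end{lem}

\begin{proof}
Take $y=9/25$ in Poitou's unconditional inequality (\cite{Poi}; see also \cite[Thm. 3]{Bat}), and bound Tartar's function below by $1-x^2/5$. For a field of degree $N$ with $r_1$ real places and $k$ primes of norm 2, this gives
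\[N^{-1}\log|\Delta|\ge2.805+(0.763\,r_1+0.88\,k-12.57)/N.\]
An everywhere unramified quadratic extension of $L$ would have $(N,r_1,k)=(14,2,2)$, $(16,4,2)$ or $(24,4,0)$. The right side then exceeds $2.14$, $2.31$, $2.408$, while the left side is less than $2.08$, $2.21$, $2.392$. So the class number is odd.

The unit ranks are $3,4,6$. Consider the units
\[n=1:\ c+1,\ \gamma;\qquad n=2:\ c,\ \gamma,\ (c+1)^8/2;\qquad n=3:\ c,\ c+1,\ f_c^4(0),\ \tau,\ \gamma^4/2,\]
where $\tau=f_c^4(0)+f_c^3(0)-f_c^2(0)$. (For $n=3$ we have $f_c^4(0)^2=-c(c+2)$ and $\tau(\tau+1)=-(c+2)$.) An element of $\O_L/2$ is a square exactly when it involves only even powers of $c$. By this test, each list is independent in $(\O_L/2)^*$ modulo squares.
\end{proof}

The following descent uses functions on the curve in the manner of \cite{PS,Sch}; for descent on Prym varieties compare \cite{Br}.

\begin{prop}\label{rank}
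The Prym variety of $X_n\to C_n$ has rank at most $n$ over $\Q$.
\end{prop}

\begin{proof}
Drop the index $n$. Let $J$ and $J'$ be the Jacobians of $X$ and $C$. Put $A=\ker\pi_*$, which is connected because $\pi$ is ramified, and $B=J/\pi^*J'$. The projection $\psi:A\to B$ and the isogeny $\phi=1-\iota:B\to A$ satisfy $\phi\psi=2$. Hence
\begin{equation}\label{rk}
\operatorname{rank}A(\Q)\le\dim B(\Q)/\psi A(\Q)+\dim A(\Q)/\phi B(\Q).
\end{equation}
The minimal regular model $\mathcal C$ of $C$ has geometrically integral fibers. The closure of $\beta$ in $\mathcal C[\frac12]$ is $\operatorname{Spec}\O_L[\frac12]$, because $c$ is regular on it. So modulo each odd prime the cover $\pi$ is ramified at some smooth point. Modulo 2 it is separable and ramified by \eqref{X12} and \eqref{X3}.

\medskip\noindent{\bf Step 1:} the first term of \eqref{rk}. We claim that $\pi_*:\Pic X_{\Q_p}\to\Pic C_{\Q_p}$ is onto for every $p$. Its cokernel is killed by 2. The kernel of reduction to $\Pic\mathcal C_{\F_p}$ consists of norms: it is 2-divisible for odd $p$, and for $p=2$ the norm map of Jacobians is smooth. A nontrivial cokernel would thus give a quadratic character of $\Pic\mathcal C_{\F_p}$. By Hensel's lemma this character is trivial on the smooth closed points that split in $X$. By class field theory and Chebotarev's theorem it must be the character of the cover $\pi$ modulo $p$. This is impossible, as that cover is ramified at a smooth point.

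By Tate duality, $H^1(\Q_p,J')\to H^1(\Q_p,J)$ is injective. Also $H^1(\R,J')=0$, since $C(\R)$ is nonempty and connected. So the kernel of $H^1(\Q,J')\to H^1(\Q,J)$ lies in the 2-torsion of the Tate--Shafarevich group, and vanishes. Therefore $J(\Q)\to B(\Q)$ is onto, and $\pi_*$ embeds $B(\Q)/\psi A(\Q)$ in $J'(\Q)/2J'(\Q)$. The first term is at most $0,0,1$ for $n=1,2,3$.

\medskip\noindent{\bf Step 2:} the descent map for $\phi$. Let $M'$ be the group of subsets of the geometric branch locus modulo complements. The kernel of $\phi$ is the subgroup $M$ of even subsets. Thus $A(\Q)/\phi B(\Q)$ embeds in $H^1(\Q,M)$. The map $H^1(\Q,M)\to H^1(\Q,M')$ has kernel of order at most 2, and is injective when there is a rational branch point.

Represent a class of $A(\Q)$ by a divisor $D$ that avoids the ramification locus, also modulo 2. Write $\pi_*D=\dv h$, and scale $h$ so that its divisor on $\mathcal C$ is horizontal. The image of $D$ in $H^1(\Q,M')$ is the Kummer class of the values of $h$ on the branch locus. Indeed, by Tsen's theorem $h=H\cdot\iota H$ over $\overline\Q$, and then $D-\dv H=(1-\iota)D'$. By Hilbert 90, the cocycle $\sigma D'-D'$ records the branch points at which $\sigma H/H=-1$; and $H^2=h$ at every branch point. When $n=1$, the value at the rational branch point is determined modulo squares by the norm of $h(\beta)$, since the class comes from $M$. So in all cases the image of $D$ is determined by $h(\beta)\in L^*/\pm L^{*2}$.

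\medskip\noindent{\bf Step 3:} local conditions. At an odd prime of $L$, the valuation of $h(\beta)$ is the local intersection number of $\pi_*D$ with the closure of $\beta$. It is even, because a local equation for this closure becomes a square on $X$. At 2, write $h\equiv H\cdot\iota H$ on $X_{\overline\F_2}$, again by Tsen's theorem. The function $H$ is a unit at the ramification points. The $\O_L$-point of $X$ above $\beta$ is fixed by $\iota$, so $h(\beta)=H(\beta)^2$ in $(\O_L/2)\otimes\overline\F_2$. Hence $h(\beta)$ is a square modulo 2.

By Lemma \ref{units}, $h(\beta)$ is a unit times a square and lies in a space of dimension at most 1. The second term of \eqref{rk} is therefore at most $1,2,2$.
\end{proof}

\section{Classification of preperiodic graph structures}\label{class}

\subsection{Preliminaries}\label{prelim}
We use the following facts about a quadratic pair $(K,c)$. The first is proved in \cite[\S4]{D1}. The others are proved in the subsections of \cite[\S3]{DFK} on the graphs named.
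\begin{enumerate}
\item A 3-cycle does not coexist with a second 3-cycle or with a 4-cycle.
\item (8(4).) If there is a 4-cycle, then $K=\Q(\sqrt{-x(x^2+1)(x^2-2x-1)})$ and $4c=2v-3-4/v^2$, where $x\in\Q\setminus\{0,\pm1\}$ and $v=(x-1/x)/2$.
\item (10(3,1,1), 10(3,2).) If a 3-cycle coexists with a cycle of length 1 or 2, then $c\in\Q$.
\item (14(3,1,1), 14(3,2).) If a point of type $3_2$ coexists with a cycle of length 1 or 2, then $G(f_c,K)$ is one of these two graphs.
\item (14(2,1,1).) If $a,b$ have type $2_3$ and $f_c(a)=-f_c(b)\ne0$, then $G(f_c,K)$ is this graph.
\item (12(2,1,1)a.) If there are a fixed point and two points of type $2_2$ with different images, then $G(f_c,K)$ is this graph.
\end{enumerate}
We also take from \cite{DFK} the graphs of the pairs treated there, and the rank bounds quoted in \S\ref{hypsec}. The numerical data introduced in this paper were computed by hand. Each value of $I$ below is a finite evaluation of \eqref{tiny}, and is given up to an overall sign.

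For $n\le2$ we write $\omega_h=h\,dT/(8z_2z_3z_4)$. With $h=1,T,w_2,w_3,w_4$ these form a basis of the regular differentials over $\Z_2$. The first four are anti-invariant. The invariant differential, with $h=2w_4-T$, is annihilating because $C_n$ has rank 0. At a cusp we use $t=1/T$ and $y_k=tw_k$, so that
\[y_k^2-y_k=ty_{k-1}+\delta(t^2-t),\qquad\omega_h=\frac{-th\,dt}{(2y_2-1)(2y_3-1)(2y_4-1)}.\]
The cusps are labeled by $\eta_k=y_k(0)\in\{0,1\}$. Two cusps are \emph{opposite} if all three $\eta_k$ differ. The disc with $T\equiv0$ will be called \emph{special}.

By Lemma \ref{model}, every effective rational divisor of degree 2 on $X_n$ is covered by Lemma \ref{pairs}(1) or (2). We bound the number of such divisors.

\subsection{Graph 10(1,1)b}
\begin{thm}\label{t14}
The quadratic pairs with a point of type $1_4$ are those in Theorem \ref{tails}.
\end{thm}

\begin{proof}
Let $D$ be the closed point of $X_1$ with
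\[T=-\tfrac{4+\sqrt{17}}2,\qquad z_2=\tfrac14,\qquad z_3=-\tfrac{2+\sqrt{17}}4,\qquad z_4=\tfrac34.\]
On $h=1,T,w_2,w_3$ we have $I(D)\equiv(10,14,1,7)\pmod{16}$. By Proposition \ref{rank} there are annihilating differentials with
\[h\equiv1+2w_2,\quad T+2w_2,\quad w_3+w_2,\quad w_4+w_2\pmod4.\]
The last is half the sum of the second and the invariant differential. Modulo 2, their coefficient vectors at a cusp are
\[a_0=(0,1,\eta_2+\eta_3,\eta_2+\eta_4),\quad a_1=(1,0,\eta_2+1,\eta_3+1),\quad a_3=(0,0,*,*).\]
On the special disc, with parameter $w_4$, they are $a_0=(1,0,0,0)$, $a_1=(0,0,0,1)$ and $a_3=0$. By Lemma \ref{pairs}, a divisor that lies in a single disc, or that meets the special disc, is a sum of centers.

Now let the divisor meet two cuspidal discs. The second coordinate gives $u\equiv u'\pmod 2$.

{\bf Case 1:} $u,u'$ are even. Unless the cusps are opposite, $a_0$ and $b_0$ are independent and $u=u'=0$. If they are opposite, the second coordinate gives $\ord t=\ord t'$. The first coordinate is then congruent to $2t$ modulo $4t$, so again $t=t'=0$.

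{\bf Case 2:} $u,u'$ are odd. We need $a_0+a_1\equiv b_0+b_1$, which means that the labels differ by $(1,0,1)$. There are four such pairs of discs, and each contains at most one divisor.

So at most four divisors are not sums of centers. The two conjugacy classes of pairs in the table supply four, because $z_4$ may be negated. The centers have $c=\infty$ or $c=0$, and give no point of type $1_4$.
\end{proof}

\subsection{Graph 10(2)}
\begin{thm}\label{t24}
The quadratic pairs with a point of type $2_4$ are those in Theorem \ref{tails}.
\end{thm}

\begin{proof}
The special disc of $X_2$ contains the rational points $P^\pm:(T,w_2,w_3,w_4)=(0,-1,0,\pm1)$. They have $c=-1$ and give no point of type $2_4$. We use the parameter $w_4-1$ there. Let $D$ be the closed point with
\[T=-\tfrac{\sqrt{-7}}2,\qquad z_2=-\tfrac34,\qquad z_3=-\tfrac{2+\sqrt{-7}}4,\qquad z_4=\tfrac14.\]
On $h=1,T,w_2,w_3$ we have
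\[I(P^--P^+)\equiv(37,16,35,26),\qquad I(D)\equiv(42,10,3,25)\pmod{64}.\]
By Proposition \ref{rank} there are annihilating differentials with
\[h_A\equiv T+14+14w_2,\qquad h_B\equiv w_3-19+23w_2\pmod{64}.\]
We also have $h_E=2w_4-T$ and $h_C=(h_A+h_E)/2$. Modulo 2, the coefficient vectors of $(h_A,h_B,h_C)$ at a cusp are
\[a_0=(1,\eta_2+\eta_3,\eta_2+\eta_4),\quad a_1=(0,\eta_2,\eta_3),\quad a_3=(0,1,\eta_2).\]
On the special disc, $a_0=a_1=(0,0,1)$ and $a_3=0$. We also need the following coefficients $(a_0,a_1,\dots)$ modulo 64. We omit the sign $-\prod(2\eta_k-1)$, taken over $k=2,3,4$ for $h_A,h_B$ and over $k=2,3$ for $h_E$.
\[\begin{array}{c|lll}
(\eta_2,\eta_3)&h_E&h_A&h_B\\\hline
(1,1)&(1,0)&(15,14)&(24,45)\\
(1,0)&(1,0)&(15,44)&(23,27)\\
(0,1)&(1,2)&(1,16)&(1,46)\\
(0,0)&(1,2,2,6)&(1,18,50,2)&(0,46,33,21)
\end{array}\]
The column for $h_E$ and the values of $a_0$ in the last row are exact.

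{\bf Case 1:} two cuspidal discs. As before, $u\equiv u'\pmod2$. Odd values give at most four divisors, and nonzero even values require opposite cusps. In the latter situation let $t$ belong to the cusp with $\eta_2=1$. The differential $h_E$ gives $t'\equiv-t-t^2\pmod{t^3}$. For $h_A$ or $h_B$, with tabulated coefficients $a_k$ at $t$ and $b_k$ at $t'$, it follows that
\[a_0+b_0+\bigl(b_0+(a_1-b_1)/2\bigr)t\equiv0\pmod{t^2}.\]
For $h_A$ the left side is $16-t$ or $16+15t$ modulo 64, so $t\equiv16\pmod{64}$. For $h_B$ it is $24-t/2$ or $24-17t/2$, hence 16 modulo 32. This is a contradiction.

{\bf Case 2:} one cuspidal disc. By Lemma \ref{pairs}(2), $s_1$ is even. If $s_2$ is odd, then $\eta_2=\eta_3=1$, which gives at most two divisors. If $s_2$ is even and the divisor is not twice the center, then $\eta_2=\eta_3=0$ and Lemma \ref{pairs}(4) applies. For $h_B$ its two nonzero terms have valuations $j+1$ and $2j-1$, so $j=2$. For the integral differential $(h_A-h_E)/2$ the sum is then 16 modulo 32, a contradiction.

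{\bf Case 3:} the special disc and a cuspidal disc. The variable $u'$ at the cusp is even. By Lemma \ref{pairs}(1) there are at most two divisors, and these are the sums of the cusp and $P^\pm$.

{\bf Case 4:} the special disc alone. The equation for $h_C$ expresses $s_2$ as a restricted power series congruent to $s_1+s_1^2$ modulo 2. For $h_B$ we have $(a_0,a_1,a_2,a_3)\equiv(2,2,1,0)\pmod4$, and $a_7$ is even. By \eqref{tiny}, its equation becomes a series congruent to $2s_1^2(1+s_1)$ modulo 4. By Strassmann's theorem there are at most three solutions, and these are $2P^+$, $P^++P^-$ and $2P^-$.

Thus at most six divisors involve points other than the cusps and $P^\pm$. The three conjugacy classes of pairs in the table supply six.
\end{proof}

\subsection{Graph 10(3)a}
\begin{thm}\label{t33}
The quadratic pairs with a point of type $3_3$ are those in Theorem \ref{tails}.
\end{thm}

\begin{proof}
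The anti-invariant differentials on $X_3$ are spanned by $h\,dx/(Z_2Z_3)$ with $h=1,x,x^2,x^3,x^4,Y,xY$. In this basis, three closed points give the following values.
\[\begin{array}{lll|l}
\multicolumn{3}{c|}{D}&I(D)\bmod16\\\hline
x=2&Z_2^2=73&Z_3=2Z_2+3&(2,12,12,0,0,6,11)\\
x^2=2&Z_2=-x-3&Z_3=3x+3&(4,14,8,3,0,9,11)\\
2x^3+x+1=0&Z_2=-x^3-3x-1&Z_3=-x^3-x-1&(11,15,3,6,2,10,14)
\end{array}\]
By Proposition \ref{rank} there are annihilating differentials with
\[h\equiv x^4+2x^2,\quad x-x^2-2x^3,\quad1-x^2-2x^3-2xY,\quad Y-x^3-2xY\pmod8.\]
Label the cusps of $C_3$ by $x$ and the sign of $Z_2$ (of $Z_2/x^3$ at infinity). Use the parameters $t=x$, $x+1$ and $1/x$. Two cusps of $X_3$ lie above each, and their expansions differ by a sign. Modulo 2 the coefficient vectors are:
\[\begin{array}{c|cccccc}
&0^+&0^-&(-1)^+&(-1)^-&\infty^+&\infty^-\\\hline
a_0&0011&0010&1000&1001&1000&1000\\
a_1&0101&0100&0100&0100&0001&0000\\
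a_3&0101&0101&0000&0001&0100&0101
\end{array}\]
In particular, $a_0$ and $a_0+a_1$ are never zero.

{\bf Case 1:} two discs exchanged by $\iota$. Lemma \ref{pairs}(3) gives $t=t'$. So the divisor is the fiber of a point of $C_3(\Q)$, which is a cusp or has $x=1$. The latter gives $c=-29/16$ and $Z_3^2=17$ or $41$.

{\bf Case 2:} discs above different cusps of $C_3$. Suppose $(t,t')\ne(0,0)$. Since $\lambda(t)/t\equiv a_0+ua_1\pmod2$, we need $\ord t=\ord t'$ and $a_0+ua_1\equiv b_0+u'b_1$.

If $u$ is odd, the cusps are $0^+$ and $0^-$. At both, the second coordinate of $\lambda(2u)/2$ is congruent to $-Z_2Z_3|_{t=0}$ modulo 4. The two signs must therefore be opposite. This leaves two pairs of discs, and hence at most two divisors. They are the first row of the table and its image under $\iota$, with $c=-301/144$.

If $u$ is even, the cusps are among $(-1)^+,\infty^+,\infty^-$. Up to sign, the second and third coordinates of $\lambda(t)/t$ modulo 8 at these cusps are
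\[(3u,4),\qquad(2u,2u),\qquad(2u,2u-2).\]
When $\ord u=\ord u'\ge1$, no two of these vectors differ by a unit factor.

{\bf Case 3:} one disc. By Lemma \ref{pairs}(2), $s_1$ is even, and $s_2$ can be odd only above $0^+$. That gives at most two divisors. They are the second row of the table and its image under $\iota$, with $c=(-17\pm2\sqrt2)/8$. If $s_2$ is even, a nonzero solution can lie only above $\infty^-$. There the third differential has $a_0\equiv a_1\equiv2\pmod4$ and $a_3$ even. By Lemma \ref{pairs}(4) its integral has valuation $j+1$, so it does not vanish.
\end{proof}

\subsection{Graph 10(3)b}
\begin{thm}\label{t32}
No quadratic pair has a 3-cycle whose three negatives all have $K$-rational preimages.
\end{thm}

\begin{proof}
Such a pair gives three noncuspidal points of $C_3(K)$. Fix an embedding of $\overline\Q$ in $\overline\Q_2$. By Lemma \ref{model}, their $x$-coordinates can be written uniquely as $s$, $-1/(s+1)$, $-1-1/s$ with $\ord s>0$. Define $s'$ in the same way for the conjugate points.

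A rational point with $x=1$ has $I\equiv(15,0)\pmod{16}$ on $dx/Z_2$ and $x\,dx/Z_2$. So there is an annihilating differential congruent to $x\,dx/Z_2$ modulo 16. Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be its integrals from the cusps to the three points, expanded in $s$. Modulo 2,
\[a_0=(0,1,1),\qquad a_1=(1,1,0),\qquad a_3=(1,0,1).\]
If 2 does not split in $K$, then conjugate points share a disc, and Lemma \ref{pairs}(2) gives $s=0$, a cusp.

So 2 splits, and $\lambda(s)$ agrees up to signs with a cyclic permutation of $\lambda(s')$. The valuations of $\lambda(s)$ are $(1,>1,1)$ if $\ord s=1$, and $(>j,j,j)$ if $\ord s=j\ge2$. The permutation is thus trivial, which means that $s'$ is the conjugate of $s$. If $\lambda_3(s)=\lambda_3(s')$, then $s=s'$ by Lemma \ref{pairs}(3). Otherwise $\lambda_3(s)=-\lambda_3(s')$, so $s_1$ and $s_2$ are even. Then $\lambda_2(s)=\pm\lambda_2(s')$ gives $s=s'$ by Lemma \ref{pairs}(3) or (2). Hence $s\in\Q$.

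If one of the three values of $g$ is a rational square, then the $x$-coordinates are $1,-2,-1/2$ and the values are $9,33,57/64$. These are not all squares in one quadratic field. So all three values have the same squarefree part $d$, with $K=\Q(\sqrt d)$. We have $d>1$ because $g$ is positive, and $d\equiv1\pmod8$ because 2 splits. Modulo a prime $p\mid d$, all three points of the cycle equal $-c$, so $s^2+s+1\equiv0$. The resultant of $g$ and $x^2+x+1$ is 21. Thus $d\in\{3,7,21\}$, a contradiction.
\end{proof}

\subsection{Graphs $G_2$, 12(2,1,1)b, 12(4) and 12(4,2)}\label{hypsec}
In \cite[\S3]{DFK} these four cases are reduced to the following curves, the first under the heading 12(2):
\begin{align*}
H_1:\ w^2&=(x^4+2x^3-2x+1)(x^3+x^2-x+1),\\
H_2:\ w^2&=2(x^3+x^2-x+1)(-3x^4+14x^2+5),\\
H_3:\ w^2&=x^{12}+2x^{11}-13x^{10}-26x^9+67x^8+124x^7+26x^6\\
&\qquad-44x^5+179x^4-62x^3-5x^2+6x+1,\\
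H_4:\ w^2&=(x^2+1)(x^2-2x-1)(x^6-3x^4-16x^3+3x^2-1).
\end{align*}
It is shown there that the Jacobians have ranks at most $2,1,4,2$. It is also shown that a quadratic pair containing one of the four configurations either is a known pair, with graph 12(2), 12(2,1,1)b, 12(4) or 12(4,2), or gives a rational point outside the following list.

\begin{thm}\label{hyper}
The rational points of $H_1,H_2,H_3,H_4$ have $x$-coordinates, respectively, in
\[\{0,\pm1,\infty\},\quad\{\pm1,-3,\tfrac13,\infty\},\quad\{0,\pm1,-3,\infty\},\quad\{0,\pm1,3,-\tfrac13,\infty\}.\]
\end{thm}

\begin{proof}
We write differentials as $h\,dx/w$ and use the basis $h=1,x,x^2,\dots$ unless stated otherwise. The symbol $(U;V)$ denotes the divisor $U(x)=0$, $w=V(x)$.

\medskip{\bf The curve $H_1$.} The quartic factor is positive, and the resultant of the two factors is a power of 2. So the quartic is a square or twice a square. In the second case $x=\pm1$, by the treatment of the elliptic curve 40a3 in \cite{Po}. In the first, $x\equiv0$ or $\infty$ modulo 3. With $p=3$ we have, modulo 27,
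\begin{align*}
I(x^3+4x^2+6x-3;\ 1-3x^2)&\equiv(14,5,14),\\
I(x^3+3x^2+3x-1;\ 1-x-x^2-x^3)&\equiv(8,16,4).
\end{align*}
Thus some $h\equiv x^2+5x+3\pmod{27}$ is annihilating. This differential does not vanish at $\infty$ modulo 3. Its integral from $0$ to $3u$ is $9u$ times a series congruent to $\pm(1+7u+4u^2)$ modulo 9, and this has no root modulo 9.

\medskip{\bf The curve $H_2$.} Take $p=2$. If $\ord x>0$, the right side has valuation 1. If $x=1+2s$, then $w^2/64$ is a polynomial in $s$ congruent to $(1+s+s^2)^2$ modulo 4. So on each disc $s\equiv0$ or $s\equiv1\pmod2$, the function $8/w$ has an integral expansion with $a_0$ and $a_1$ odd. The points $x=1$ and $x=-3$ give $I\equiv(0,1,0)\pmod2$ on $8s^k\,ds/w$, $k=0,1,2$. Hence $h=1+2\alpha s$ and $h=s^2+2\alpha's$ are annihilating for some $\alpha,\alpha'\in\Z_2$.

On each of these discs the first differential gives a series congruent to $u+u^2$ modulo 2, which has at most two zeros. They are $x=1,-3$ and $x=-1,1/3$. If $\ord x<0$, put $\xi=w^2/(2x^8)$, a unit power series in $1/x$ times $1/x$. The integral of the second differential from $\infty$ is a constant times $\sqrt\xi\sum b_k\xi^k/(2k+1)$, with $b_k\in\Z_2$ and $b_0$ a unit. It vanishes only at $\infty$.

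\medskip{\bf The curve $H_3$.} Take $p=5$. Put $B_k=x^6+x^5-7x^4+kx^3-7x^2+3x+1$, and consider
\begin{gather*}
D_0=(x+1;-16),\quad D_1=(x+3;368),\quad D_2=(x^2+1;16-4x),\\
D_3=(x^2-2x-1;84x+32),\quad D_4=(x^2-4x-1;64x^3),\quad D_5=(x^2+4x-1;672x-160),\\
D_6=(3x^3+5x^2-15x-1;\ x^6+x^5-7x^4+18x^3+7x^2-3x-1),\\
D_7=(2x^5+13x^4-2x^3-45x^2-36x+51;\ B_{-10}),\\
D_8=(x^6-10x^5-19x^4+24x^3+15x^2-42x+3;\ B_{-4}).
\end{gather*}
Let a bar denote the hyperelliptic involution. The following divisors reduce to zero modulo 5.
\[\begin{array}{l|l}
D&I(D)\bmod5\\\hline
\bar D_4-2D_1&(1,4,2,2,0)\\
D_5+2\bar D_1-2\bar D_2&(3,2,3,1,1)\\
D_6+D_1-D_2-\bar D_3&(0,2,1,1,1)\\
D_7-\bar D_8-D_0-D_1-\bar D_1+\bar D_2+\bar D_3&(3,2,3,4,0)
\end{array}\]
These vectors are independent, so some $h\equiv1+x^2+x^3+3x^4\pmod5$ is annihilating. Modulo 5 this differential does not vanish above $x=0,\pm1,2,\infty$, and each of these discs contains a listed point. If a rational point $P$ has $x\equiv3$, choose the sign of $w$ so that $D_2-D_1-P$ reduces to zero. Since $h(3)\equiv0$, the value of $I(D_2-D_1-P)$ on $h$ is $4h(2)\not\equiv0$, a contradiction.

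\medskip{\bf The curve $H_4$.} Take $p=3$. The discs have rational centers above $0,\pm1,\infty$. The points with $x=3$ and $x=-1/3$ give $I\equiv(1,0,0,0)$ and $(0,0,0,1)$. So the annihilating $h$ reduce onto the span of $x$ and $x^2$. This settles the discs above $\pm1$. Above $0$, choose $h$ so that $(a_0,a_1,a_2)\equiv(0,1,0)$. Then $\lambda(3u)/9$ has degree 2 modulo 3, so its only zeros are $x=0$ and $x=3$. The automorphism $(x,w)\mapsto(-1/x,w/x^5)$ handles the discs above $\infty$.
\end{proof}

\subsection{Graph $G_0$}
\begin{thm}\label{g0}
No quadratic pair has both a fixed point and a point of period 4.
\end{thm}

\begin{proof}
Let $x$ and $v$ be as in \S\ref{prelim}(2). Let $M=\Q(\rho)$ with $\rho^3=2\rho^2+2$. This field has discriminant $-172$ and class number 1. Its units modulo squares are generated by $-1$ and $\varepsilon=\rho^2+1$. Put $q_a=x^2-2ax-1$ and
\[S=N_{M/\Q}(q_\rho)=x^6-4x^5-3x^4-8x^3+3x^2-4x-1.\]
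Then $1-4c$ equals $-xS$ up to a rational square. If there is a fixed point in $K$, then one of $-xS$ and $(x^2+1)q_1S$ is a rational square.

{\bf Case 1:} $-xS$ is a square. As $v^2+1$ is a square, we get a rational point on
\[y^2=-2(v^2+1)(v^3-2v^2-2).\]
Let $J$ be the Jacobian of this curve. The map $(-2(v-i),-2(v-\rho))$ embeds $J(\Q)/2J(\Q)$ in the elements of square norm in $\langle i,1+i\rangle\times\langle-1,\varepsilon,\rho\rangle$; see \cite{Sch}. (The only odd bad prime is 43, and it divides the discriminant once.) The group $J(\Q_2)/2J(\Q_2)$ has order 8. It is generated by the points with $v=0,4,-1/2$, whose images $(1,\varepsilon)$, $(1+4i,*)$, $(1+2i,*)$ are independent. So the first coordinate of a global class is a unit and a square modulo 2, hence trivial. The class then lies in $\langle(1,\varepsilon)\rangle$.

Since $J(\Q)$ has a point of order 2, its rank is 0, and the rational points of the curve inject modulo 3. The $\F_3$-points lie above $v=0$, $v=\infty$ and the branch point $v=1$. A rational point reducing to the last would be a Weierstrass point, and there is no such point. Thus $v\in\{0,\infty\}$, a contradiction.

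{\bf Case 2:} $w^2=(x^2+1)q_1S$. Let $J$ now be the Jacobian of this curve of genus 4. The automorphism $\zeta(x,w)=(-1/x,w/x^5)$ satisfies $\zeta^2=-1$ on $J$. The group $J[1+\zeta]$ has a basis given by the pairs of roots of $q_1$ and of the three conjugates of $q_\rho$. So $D\mapsto(q_1(D),q_\rho(D))$ embeds $J(\Q)/(1+\zeta)J(\Q)$ in $\Q^*/\Q^{*2}\times M^*/M^{*2}$.

Both coordinates have even valuation at odd primes. Indeed, the three factors of the equation have no common root modulo an odd prime, except for roots of even degree over $\F_3$. Next, consider a point over a finite extension of $\Q_2$. If $\ord(x-1)<2/3$, then $\ord S=6\ord(x-1)$. Otherwise $\ord((x^2+1)q_1)=2$. In both cases $S$ has even valuation in that extension. Hence $q_1(D)\in\langle-1,2\rangle$ and $q_\rho(D)\in\langle-1,\varepsilon\rangle$. Moreover $q_1(D)N(q_\rho(D))>0$, because $x^2+1$ is positive. So the image has dimension at most 3. Since $J(\Q)[1+\zeta]$ has dimension 2, the rank of $J(\Q)$ over $\Z[\zeta]$ is at most 1, and its rank over $\Z$ is at most 2.

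Take $p=3$. The discs have rational centers above $0,\pm1,\infty$. The divisor
\[\bigl(6x^6-3x^5-4x^4-22x^3-3x-6;\ (x^2+1)(1-x^3)\bigr)\]
and its image under $\zeta$ give $I\equiv(2,0,1,2)$ and $(2,2,0,1)$. So there are annihilating differentials with $h\equiv1-x+x^2$ and $h\equiv x+x^2+x^3$. They have no common zero above $\mathbb P^1(\F_3)$. Thus $x\in\{0,\pm1,\infty\}$, a contradiction.
\end{proof}

\subsection{Graph $G_4$}
\begin{thm}\label{g4}
If a quadratic pair with $c\in\Q$ has a fixed point and a point of type $2_3$, then its graph is one of the 46.
\end{thm}

\begin{proof}
Let $z$ have type $2_3$. If $f_c(z)\notin\Q$, apply \S\ref{prelim}(5) or (6) to $z$ and its conjugate. So assume $f_c(z)\in\Q$. By the parameterizations of 8(2)b and 12(2,1,1)a in \cite{DFK}, there is a rational number $a/b\ne\pm1$, in lowest terms with $b>0$, such that $2bF$ and $Q$ are squares in $K$, where
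\[F=a^3+a^2b-ab^2+b^3,\qquad Q=(a^2+4ab-b^2)^2+4(a^2-b^2)^2.\]
Neither is a rational square, by the treatment of 11a3 and 17a4 in \cite{Po}. So both have the same squarefree part $d>1$. If $ab$ is even, then $Q\equiv5\pmod8$. If $ab$ is odd, then $Q/16\equiv1\pmod8$. An odd prime dividing both $bF$ and $Q$ is either 5, with $5\mid b$, or 53, with $b\equiv4a$. Thus $d\in\{5,53,265\}$.

{\bf Case 1:} $d=5$. The curve 11a3 is $X_1(11)$, which has only its five rational points over $\Q(\sqrt5)$ \cite[Thm. 2 and its proof]{KN}. So this case does not occur.

{\bf Case 2:} $d=53$. Here $b$ is twice a square and $F$ is 53 times a square. Let $\theta^3+\theta^2-\theta+1=0$. The field $\Q(\theta)$ has discriminant $-44$ and class number 1, and $1-4\theta$ has norm 53. Hence $(a-b\theta)(1-4\theta)$ is a positive unit times a square. It is congruent to 1 modulo 2. The positive units modulo squares are generated by $-\theta$, which is not a square modulo 2. So the product is a square. Reducing by $\theta\mapsto33$ modulo 53 shows that $b$ is a quadratic residue. But 2 is a nonresidue modulo 53.

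{\bf Case 3:} $d=265$. Here $ab$ is odd, $5\mid b$, and $F$ is 106 times a square. So $a$ is a quadratic residue modulo 5. Write $a=m+n$ and $b=m-n$, and let $\eta^2=\eta+i$. The field $\Q(\eta)$ has discriminant 272 and class number 1, and $m+\eta^2n$ has norm $Q/16$. The elements $1+\eta^2$, $5-3\eta^2$ and $2\eta-1$ have norms 5, $17\cdot53$ and 17. It follows that
\[(m+\eta^2n)(1+\eta^2)(5-3\eta^2)(2\eta-1)\]
is a unit times a square. Each factor is a square modulo 2. The nontrivial unit classes $i,\eta,i\eta$ are not, so the product is a square. Reducing by $\eta\mapsto-1$ modulo 5 shows that $3a$ is a quadratic residue, a contradiction.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{tails}]
The table follows from Theorems \ref{t14}, \ref{t24} and \ref{t33}, and from Theorem \ref{hyper} for $H_3$. By \cite{DFK} and Appendix \ref{data}, each pair in it has one of the 46 graphs. None of these graphs has a point of type $1_5$, $2_5$, $3_4$ or $4_3$.
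\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G=G(f_c,K)$ is not one of the 46 graphs, and apply Theorem \ref{doyle}. The graphs 10(1,1)b, 10(2) and 10(3)a contain points of types $1_4$, $2_4$ and $3_3$. By the preceding proof, $G$ has no such point. If $G$ properly contains 10(3)b, then it has either another cycle or preimages of all three points of type $3_1$. These possibilities are excluded by \S\ref{prelim}(1), (4) and Theorem \ref{t32}. Theorem \ref{hyper} excludes $G_2$, 12(2,1,1)b, 12(4) and 12(4,2). Theorems \ref{g0} and \ref{g4} exclude $G_0$ and $G_4$.

So $G$ is one of the 46 graphs, and it is not 12(6). The other 45 all occur by \cite{DFK}. The largest have 14 vertices, to which we add the point at infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The finite periodic points are integral at the given prime, and $f_c$ strictly contracts distances within each residue class. Distinct periodic points thus have distinct reductions, so there are at most four of them. Now apply Theorem \ref{main}.
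\end{proof}

\appendix
\section{Representative data}\label{data}
Up to conjugation, three pairs in Theorem \ref{tails} are not listed in \cite{DFK}. In each case $K=\Q(r)$.

\smallskip\noindent{\bf 10(1,1)b.} $r^2=33$, $c=-(47+8r)/48$. The values of $12z$ are
\[3+2r\mapsto-r\mapsto-9-2r\mapsto6+r\mapsto-6-r\ \text{(fixed)},\qquad18+r\ \text{(fixed)}.\]

\noindent{\bf 10(2).} $r^2=-2$, $c=(-37+20r)/72$. The values of $12z$ are
\[2-7r\mapsto-14+r\mapsto10+r\mapsto2+5r\mapsto-10+5r\leftrightarrow-2-5r.\]

\noindent{\bf 10(3)a.} $r^2=2$, $c=(-17+2r)/8$. The values of $4z$ are
\[3r\mapsto-4+r\mapsto-4-r\mapsto-4+3r\mapsto-5r\mapsto4+r\mapsto-4+3r.\]

In each case these points and their negatives give ten vertices. For each of the five vertices $z$ without a listed preimage, $z-c$ is not a square in $K$. There are no other cycles of length at most 4. Indeed, $-3-4c$ is a nonsquare for the first pair, $1-4c$ is a nonsquare for the second, and \S\ref{prelim}(1)--(3) apply because $c\notin\Q$.

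Longer cycles are excluded by reduction. At a prime of good reduction with residue field $\F_p$, a period has the form $m$ or $mep^k$ with $k\ge0$. Here $m$ is the period of the reduced point and $e$ is the order of its multiplier, and only $m$ occurs if the multiplier is zero \cite[Thm. 2.21]{Sil}. The reduced cycles are as follows, with $e=\infty$ for a zero multiplier.
\[\begin{array}{c|c|c|l}
r^2&\text{reduction}&c&(m,e)\\\hline
33&r\equiv4\bmod17&15&(1,4),\ (1,8),\ (3,8)\\
33&r\equiv-2\bmod29&6&(1,14),\ (1,14)\\
33&r\equiv8\bmod31&8&(1,1),\ (3,\infty)\\\hline
-2&r\equiv3\bmod11&2&(1,5),\ (1,2)\\
-2&r\equiv8\bmod11&4&(2,5),\ (3,\infty)\\
-2&r\equiv7\bmod17&13&(1,1),\ (2,16),\ (3,\infty)\\\hline
2&r\equiv3\bmod7&3&(3,\infty)
\end{array}\]
For $r^2=33$, the first two rows allow only the periods 1 and 2 in common at most. For $r^2=-2$, the rows have no period in common other than 2. For $r^2=2$, the only possible period is 3. Hence the graphs are as stated.

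\begin{thebibliography}{99}
\bibitem{Bat} F. Battistoni, \emph{The minimum discriminant of number fields of degree 8 and signature $(2,3)$}, arXiv:1711.10843.
\bibitem{Br} N. Bruin, \emph{The arithmetic of Prym varieties in genus 3}, Compos. Math. 144 (2008).
\bibitem{Col} R. Coleman, \emph{Effective Chabauty}, Duke Math. J. 52 (1985).
\bibitem{D1} J. R. Doyle, \emph{Preperiodic points for quadratic polynomials with small cycles over quadratic fields}, Math. Z. 289 (2018); arXiv:1509.07098.
\bibitem{D2} J. R. Doyle, \emph{Preperiodic points for quadratic polynomials over cyclotomic quadratic fields}, Acta Arith. 196 (2020), 219--268.
\bibitem{DFK} J. R. Doyle, X. Faber and D. Krumm, \emph{Preperiodic points for quadratic polynomials over quadratic fields}, New York J. Math. 20 (2014), 507--605.
\bibitem{DK} J. R. Doyle and D. Krumm, \emph{Quadratic points on dynamical modular curves}, arXiv:2301.00510.
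\bibitem{KN} S. Kamienny and F. Najman, \emph{Torsion groups of elliptic curves over quadratic fields}, Acta Arith. 152 (2012).
\bibitem{LMFDB} The LMFDB Collaboration, \emph{The L-functions and modular forms database}, curves 11.a3 and 743.a.743.1.
\bibitem{Mo} P. Morton, \emph{On certain algebraic curves related to polynomial maps}, Compos. Math. 103 (1996).
\bibitem{MS} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Int. Math. Res. Not. (1994).
\bibitem{Poi} G. Poitou, \emph{Sur les petits discriminants}, S\'em. Delange--Pisot--Poitou 18 (1976/77), exp. 6.
\bibitem{Po} B. Poonen, \emph{The classification of rational preperiodic points of quadratic polynomials over $\Q$: a refined conjecture}, Math. Z. 228 (1998).
\bibitem{PS} B. Poonen and E. F. Schaefer, \emph{Explicit descent for Jacobians of cyclic covers of the projective line}, J. Reine Angew. Math. 488 (1997).
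\bibitem{Sch} E. F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. 310 (1998).
\bibitem{Sik} S. Siksek, \emph{Chabauty for symmetric powers of curves}, Algebra Number Theory 3 (2009).
\bibitem{Sil} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Springer, 2007.
\end{thebibliography}
\end{document}
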